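\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Met}{\mathcal{R}}
\newcommand{\Conc}{\widetilde{\mathcal{R}}^{+}}
\newcommand{\PD}{\Psi\mathrm{Dir}}
\newcommand{\BD}{\widetilde{\Psi\mathrm{Dir}}}
\newcommand{\slow}{\mathrm{sl}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ind}{ind}
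\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Factorising the Index Difference One Cube at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertl proved that the index difference of a closed spin manifold factors
through the cubical set of block metrics of positive scalar curvature. The
substance of this theorem is that invertible block Dirac operators form a
model for real $K$-theory. We give a short proof, which exhibits the slowly
varying families of invertible pseudo Dirac operators as a strong deformation
retract of that model. The retraction is built cube by cube, and each
obstruction is the Clifford index of a single operator. The only $K$-theoretic
input is the theorem of Atiyah and Singer on Clifford-linear Fredholm
operators. We include a one-page proof that the block metrics of positive
scalar curvature form a Kan set.
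\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
Hertl's thesis \cite{He}, the factorisation of the index difference through
the concordance set.

\subsubsection*{Background}

Let $M$ be a closed spin manifold of dimension $d\geq 1$, and let $\Riem^+(M)$
be its space of metrics of positive scalar curvature (psc). The Dirac operator
$D_h$ of a psc metric $h$ is invertible. Hitchin \cite{Hit} used this to define
the \emph{index difference}, a map from $\Riem^+(M)$ to a classifying space for
$KO^{-d-1}$. Ebert \cite{Eb} showed that the space $\PD^\times$ of invertible
pseudo Dirac operators on $M$ is such a classifying space whenever it is
non-empty. In this model the index difference is $h\mapsto D_h$. He also
identified it with the invariant of Gromov and Lawson \cite{GL83}, which is
defined on $M\times\R$ and depends only on concordance classes.

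Hertl lifted concordance invariance to the level of spaces. The $n$-parameter
families of psc metrics on $M$ form a cubical set $\Met^+_\bullet$. He replaces
them by single psc metrics on $M\times\R^n$ that are products near infinity,
and obtains the \emph{concordance set} $\Conc_\bullet$. The same procedure
turns the cubical set $\PD^\times_\bullet$ of families in $\PD^\times$ into
the cubical set $\BD^\times_\bullet$ of invertible \emph{block Dirac
operators}. The factorisation rests on the fact that this second replacement
does not change the homotopy type.

The proof of that fact fills most of Chapter~4 of \cite{He}. One shows that
$\BD^\times_\bullet$ is a Kan set, that passing to the underlying metric is a
Kan fibration, and that the group law is given by gluing. The homotopy groups
of the fibre are then determined by a Kasparov product and an approximation
theorem of Palais. We know of no other proof. The recent paper of Frenck and
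Hertl \cite{FH} uses $\Conc_\bullet$ for detection results that avoid index
theory, and contains a second proof of its Kan property.

\subsubsection*{The theory of tamings as a guide}

Our argument is modelled on Bunke's obstruction theory for Dirac operators on
manifolds with corners \cite{Bu09}, which is related to the work of Melrose and
Piazza \cite{MP}. There one makes an operator invertible by smoothing
perturbations, one face after another. If all faces are invertible, then the
operator is Fredholm, and its index is the only obstruction to the next step.
That index can be altered by changing the choice made on a face.

The point of this paper is that these moves produce a deformation retraction
directly. Suppose that we have deformed the boundary of a cube of
$\BD^\times_\bullet$ into families on $M$. We complete this to a deformation of
the cube, at first ignoring invertibility. By cobordism invariance, the final
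family has index zero, so it can be made invertible. We choose it so that the
whole deformation has index zero too, and then a small-support smoothing
perturbation makes the deformation invertible. This needs neither of the two
Kan properties, no group law on block operators and no $KK$-theory. Varying
metrics require no separate treatment.

The individual tools are versions of known arguments, and we prove them in the
form needed. Lemma~\ref{lem:glue} is a relative index theorem in the tradition
of \cite{GL83,Bu95}. Proving cobordism invariance with a potential, as in
Lemma~\ref{lem:cob}, goes back to Higson \cite{Hig} and Braverman \cite{Br}.
Section~\ref{sec:K} follows Ebert's plan of reducing an index theorem to an
explicit model, and Lemma~\ref{lem:lift} is a variant of
\cite[Proposition~4.3]{Eb}. Slowing down a family is the device of
\cite{GL80}.

\subsubsection*{Statement of the results}

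We prove Theorems A, B and C of \cite{He} and keep their letters. The first
needs no spin structure.

\begin{thmx}\label{thm:A}
For every closed manifold $M$, the cubical set $\Conc_\bullet$ is a Kan set.
\end{thmx}

A family of metrics or operators on $M$ has a \emph{suspension} on
$M\times\R^n$. Positivity and invertibility survive only if the family varies
slowly, so the comparison maps are defined on cubical subsets cut out by a
\emph{speed limit} (Definition~\ref{def:slow}). The subsets used in \cite{He}
are of this kind. Our convention for the suspension of operators is explained
in Remark~\ref{rem:susp}.

\begin{thmx}\label{thm:B}
There is a speed limit on $\PD^\times$ for which every slow family has an
invertible suspension. For every such speed limit, both maps
\[
 \PD^\times_\bullet\longleftarrow\PD^\slow_\bullet
 \xrightarrow{\ \susp\ }\BD^\times_\bullet
\]
are weak homotopy equivalences. The second realises to the inclusion of a
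strong deformation retract.
\end{thmx}

\begin{thmx}[Factorisation Theorem]\label{thm:C}
There is a weakly equivalent cubical subset
$\Met^\slow_\bullet\subset\Met^+_\bullet$ such that the diagram
\[
\begin{CD}
 \Met^+_\bullet @<<< \Met^\slow_\bullet @>{\susp}>> \Conc_\bullet\\
 @V{D}VV @V{D}VV @VV{D}V\\
 \PD^\times_\bullet @<<< \PD^\slow_\bullet @>{\susp}>> \BD^\times_\bullet
\end{CD}
\]
is defined and commutes. Hence the index difference factors up to homotopy
through $|\Conc_\bullet|$.
\end{thmx}

Theorem~\ref{thm:A} is not used for the other two. Its proof follows the
geometric idea of \cite{He}, with one explicit function in place of the
embedding theorem there; we do not claim that it improves on \cite{FH}. We do
not treat Theorem~D of \cite{He}, which is an application of
Theorem~\ref{thm:C}, or the spectral sequence of Theorem~E. No result of
\cite{He} or \cite{Eb} that is specific to Dirac operators is assumed.

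\subsubsection*{Outline of this paper}

Section~\ref{sec:cub} contains two lemmas on cubical sets.
Section~\ref{sec:psc} introduces block metrics and proves
Theorem~\ref{thm:A}. Section~\ref{sec:op} is devoted to
Theorem~\ref{thm:B}, and Section~\ref{sec:fac} deduces Theorem~\ref{thm:C}.

\section{Cubical Sets}\label{sec:cub}

We first give a criterion for a cubical subset to be a deformation retract.
We then show that speed limits do not affect homotopy types.

\subsection{Foundations}

Our cubical sets have faces $\partial_i^\eps$, where $\eps=\pm$, and
degeneracies $\sigma_i$, but no connections. A \emph{boundary} in $Y_\bullet$
is a collection $y_{i,\eps}\in Y_{n-1}$, $1\leq i\leq n$, with
$\partial_i^\eps y_{j,\omega}=\partial_{j-1}^\omega y_{i,\eps}$ for $i<j$. A
\emph{horn open at $(i,\eps)$} is such a collection with the member
$y_{i,\eps}$ omitted. A \emph{filler} is an $n$-cube with the prescribed faces,
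and $Y_\bullet$ is \emph{Kan} if all horns have fillers. The \emph{rim} of a
horn is the boundary that the missing face is forced to have.

\begin{lemma}\label{lem:retract}
Let $X_\bullet\subset Y_\bullet$. Suppose that, for all $n\geq0$, every horn of
$n$-cubes in $Y_\bullet$ that is open at $(n+1,+)$ and has its rim in
$X_\bullet$ has a filler whose $(n+1,+)$-face lies in $X_\bullet$. Then
$|X_\bullet|$ is a strong deformation retract of $|Y_\bullet|$.
\end{lemma}

\begin{proof}
We construct maps $\mathcal H\colon Y_n\to Y_{n+1}$ that commute with faces and
degeneracies in the original coordinates and satisfy
\[
 \partial_{n+1}^-\mathcal Hy=y,\qquad \partial_{n+1}^+\mathcal Hy\in X_n,
 \qquad \mathcal H|_{X_n}=\sigma_{n+1}.
\]
They realise to the required deformation. The set $Y_\bullet$ arises from
$X_\bullet$ by attaching the remaining non-degenerate cubes along their
boundaries, in order of dimension \cite{Ja}. So it suffices to define
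$\mathcal Hy$ for such a cube $y$ when $\mathcal H$ is known in lower
dimensions. The cubes $y$ and $\mathcal H\partial_i^\eps y$ form a horn with
rim in $X_\bullet$, and we take a filler as in the hypothesis.
\end{proof}

\subsection{Block Maps and Speed Limits}

Let $U$ be an open subset of a Fr\'echet space $E$. A \emph{block map} is a
smooth map $A\colon\R^n\to U$ that, for some $\rho$, is independent of $x_i$ on
each half-space $\{\eps x_i>\rho\}$. The block maps form a cubical set
$U_\bullet$. They extend continuously to the cube $I^n=[-\infty,\infty]^n$, and
all their derivatives have compact image. By a partition of unity, every
continuous map $I^n\to U$ is a uniform limit of block maps.

We write $\nabla_j=\partial/\partial x_j$. We fix a smooth, odd, non-decreasing
function $f\colon\R\to[-1,1]$ with $f=1$ on $[1,\infty)$, and put
$\chi=(1+f)/2$.

\begin{definition}\label{def:slow}
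A \emph{speed limit} on $U$ is a continuous function
$q\colon K\times U\times E\times E\to[0,\infty)$, with $K$ compact, such that
$q(k,a,\lambda v,\lambda^2w)\leq\lambda\,q(k,a,v,w)$ for $0\leq\lambda\leq1$.
The \emph{speed} of a block map is
\[
 s_A(x)=\max_{k\in K}\sum_j q\bigl(k,A(x),\nabla_jA(x),\nabla_j^2A(x)\bigr),
\]
and $A$ is \emph{slow} if $s_A<1$ everywhere.
\end{definition}

The slow maps form a cubical subset $U^\slow_\bullet$. Two speed limits are
imposed at once by taking the disjoint union of their spaces $K$. The function
$s_A$ attains its maximum, and rescaling $A$ to $A(\cdot/R)$ with $R\geq1$
divides this maximum by at least $R$.

\begin{lemma}\label{lem:slow}
\textup{(a)} The inclusion $U^\slow_\bullet\subset U_\bullet$ is a weak
homotopy equivalence.

\textup{(b)} A continuous map $I^n\to U$ whose faces are slow block maps is
homotopic relative to $\partial I^n$ to a slow block map.
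\end{lemma}

\begin{proof}
Let $A$ and $\mu\colon\R^n\to(0,1]$ be block maps. For $L\geq1$ put
$m=\mu(x/L)$, $y=mx$ and $A_L(x)=A(y)$. Then $A_L$ is a block map, and
\[
 \nabla_jA_L(x)=m\,\nabla_jA(y)+\frac{\nabla_jm}{m}\sum_iy_i\nabla_iA(y).
\]
The last sum is a block map of $y$, so it is bounded together with its
derivatives. Thus $\nabla_jA_L=m\nabla_jA(y)+O(1/L)$ and
$\nabla_j^2A_L=m^2\nabla_j^2A(y)+O(1/L)$. Therefore, uniformly in $x$,
\begin{equation}\label{eq:speed}
 s_{A_L}(x)\leq m\,s_A(y)+o(1)\qquad\text{as }L\to\infty.
\end{equation}

(a) Let $\mu\colon\R\to[1/R,1]$ be a block map running from $1$ to $1/R$. The
formula $(\mathcal HA)(x,t)=A(\mu(t/L)x)$ defines a homotopy from the identity
of $U_\bullet$ to the rescaling. A map of pairs from a disc and its boundary to
$(|U_\bullet|,|U^\slow_\bullet|)$ involves only finitely many cubes. Choose $R$
so that all of them become slow. By \eqref{eq:speed}, applied to
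$\sigma_{n+1}A$, we can then choose $L$ so that $\mathcal HA$ is slow for those
that were slow already. So all relative homotopy classes are trivial.

(b) Choose a block map into $E$ with the given faces. Its difference from the
given map vanishes on $\partial I^n$, so it is a uniform limit of smooth maps
with compact support in $\R^n$. We may therefore assume that the given map is a
block map $A$. Outside some cube $[-\rho,\rho]^n$ we have $s_A\leq\theta$ for
some $\theta\in(0,1)$. Take $R\geq1$ with $\max s_A\leq\theta R$, and take
$\mu\colon\R^n\to[1/R,1]$ equal to $1/R$ on $[-1,1]^n$ and to $1$ outside a
compact set. If $L>R\rho$, then at each point either $m=1/R$ or
$y\notin[-\rho,\rho]^n$. By \eqref{eq:speed}, $A_L$ is slow for large $L$. The
homotopy $A((1-t+tm)x)$ is stationary outside a compact set.
\end{proof}

\section{Block Metrics of Positive Scalar Curvature}\label{sec:psc}

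In this section $M$ is any closed manifold. We define the concordance set and
its comparison map, and then fill horns.

\subsection{Foundations}

For a metric $g$ on $M\times\R^{n-1}$, let $\sigma_ig=g+dx_i^2$ be the product
metric on $M\times\R^n$, with the new coordinate in position $i$. Block metrics
are defined recursively. Every metric on $M$ is one. A metric $g$ on
$M\times\R^n$ is a \emph{block metric} if, for some $\rho$, it equals
$\sigma_i(\partial_i^\eps g)$ on each $\{\eps x_i>\rho\}$, for block metrics
$\partial_i^\eps g$. Every jet of $g$ is then a translate of a jet over a fixed
compact cube. So $g$ is complete, and $\scal g$ attains its minimum.

The psc block metrics form the cubical set $\Conc_\bullet$, and
$\Met^+_\bullet$ is the cubical set of block maps into $\Riem^+(M)$. The
\emph{suspension} of a block map $h$ of metrics on $M$ is the block metric
$\susp h=h(x)+\sum_jdx_j^2$. Iterating the formula for the curvature of a
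cylinder \cite[Proposition~4.1]{BGM} gives
\begin{equation}\label{eq:scal}
 \scal(\susp h)=\scal(h)+\sum_j\Bigl(\tfrac34|\nabla_jh|_h^2
 -\tfrac14(\tr_h\nabla_jh)^2-\tr_h\nabla_j^2h\Bigr).
\end{equation}

\subsection{The Kan Property}

A horn defines a psc metric outside a half-infinite box. We cut off a
neighbourhood of the box along a hypersurface that bends only in flat
directions, and make the metric a product near that hypersurface.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By symmetry we may assume that the horn $(g_{j,\omega})$ is open at $(n,+)$.
Put $C=\{x_n\geq-1,\ |x_j|\leq1\text{ for }j<n\}$. For large $\rho$, the
metrics $\sigma_jg_{j,\omega}$ on the half-spaces $\{\omega x_j>\rho\}$ patch
to a metric $G$ on $M\times(\R^n\setminus\rho C)$ with $\scal G\geq c>0$. For a
point $x$, let $a=\{j:|x_j|\leq\rho\}$ and let $a'$ be the complementary set of
indices. Near $M\times\{x\}$ we have
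\begin{equation}\label{eq:split}
 G=g_a\oplus\delta_{a'},
\end{equation}
where $g_a$ is a metric on $M\times\R^a$ and $\delta$ denotes Euclidean
metrics.

\emph{The hypersurface.} Choose a smooth $\varphi\colon\R\to[0,1]$ that equals
$1$ on $[-1,1]$, vanishes outside $[-2,2]$, and has $\varphi'\neq0$ wherever
$0<\varphi<1$. Choose a smooth $\psi$ with $\psi=-\frac12$ on $[-1,1]$,
$\psi'>0$ elsewhere, and $\psi(t)=t-2$ for $|t|\geq2$. Put
\[
 F(x)=\psi(x_n)+\prod_{j<n}\varphi(x_j),\qquad N=\{F\leq0\}.
\]
Then $N\cap C=\emptyset$, and $F$ is independent of $x_j$ where $|x_j|<1$. Zero
is a regular value of $F$: if $F=0$ and $\psi'(x_n)=0$, then the product equals
$\frac12$, so one of its partial derivatives is non-zero. For $0<t\leq1$, the
function $(1-t)F+t(x_n-2)$ has positive $x_n$-derivative. Outside $[-2,2]^n$,
all these functions have the sign of $x_n-2$. Isotopy extension therefore gives
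a compactly supported diffeomorphism $\phi$ of $\R^n$ that maps $\{x_n\leq2\}$
onto $N$.

\emph{The collar.} In a normal collar $\partial N\times[0,\eta)$ of width
$\eta<\frac14$, write $\delta=k_t+dt^2$. Replace $k_t$ by $k_{\tau(t)}$, where
$\tau$ vanishes near $0$ and is the identity near $\eta$. This gives a metric
$\delta+\theta$ on $N$ that is a product near $\partial N$. The tensor $\theta$
has compact support. On each slab $\{|x_j|<\frac12\}$, the collar lines keep
$x_j$ constant, and $\theta$ is pulled back along the projection that forgets
$x_j$. By uniqueness of collars, we may assume that $\phi$ carries the standard
collar to the normal one near the boundary.

\emph{The filler.} For $R>2\rho$, let $\theta_R$ be the tensor on $RN$ with
coefficients $\theta(x/R)$, and put $G'=G+\theta_R$ on $M\times RN$. In the
splitting \eqref{eq:split}, $\theta_R$ is pulled back from $\R^{a'}$. So
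$G'=g_a\oplus(\delta_{a'}+\theta_R)$ is a metric, and
\[
 \scal G'=\scal G+\scal(\delta+\theta_R)\geq c-O(R^{-2}).
\]
This is positive for large $R$. Moreover $G'$ is a product near the boundary,
because the collar lines keep the coordinates of $M\times\R^a$ constant. Pull
$G'$ back by $R\phi(\cdot/R)$ to $M\times\{x_n\leq2R\}$ and extend it as a
product. Outside a compact subset of this half-space the pull-back equals $G$,
so the result is a psc block metric with the prescribed faces.
\end{proof}

\section{The Operator Concordance Set}\label{sec:op}

From now on $M$ is a closed spin manifold of dimension $d\geq1$.
Sections~\ref{sec:found} and~\ref{sec:comp} define $\BD^\times_\bullet$ and the
suspension. Section~\ref{sec:ana} collects four properties of the index, and
Section~\ref{sec:K} computes the index of a suspension. The retraction is
constructed in Section~\ref{sec:ret}.

\subsection{Foundations}\label{sec:found}

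Hilbert spaces are real and graded, with grading $\iota$. The algebra $\Cl_k$
acts from the right by odd, skew-adjoint, anticommuting generators
$r_1,\dots,r_k$ of square $-1$. A \emph{$\Cl_k$-operator} is a self-adjoint,
odd, $\Cl_k$-linear operator, possibly unbounded.

Let $\K_k\cong KO^{-k}(\mathrm{pt})$ be the Grothendieck group of
finite-dimensional graded $\Cl_k$-modules, modulo restrictions of graded
$\Cl_{k+1}$-modules. Every class is represented by a module, and a module
represents zero if and only if it carries a $\Cl_k$-operator of square $1$
\cite{ABS}. A Fredholm $\Cl_k$-operator has the index
$\ind P=[\ker P]\in\K_k$, which is locally constant on bounded operators
\cite[\S5]{AS69}. On self-adjoint operators in $H$ with a fixed domain $W$, the
transform $b(P)=P(1+P^2)^{-1/2}$ is continuous from the norm of
$\mathcal L(W,H)$ to the operator norm \cite[Proposition~2.2]{Le}. So the index
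is constant along Fredholm paths that are continuous in $\mathcal L(W,H)$.

Fix a metric $g_0$ on $M$, let $H_0$ be its space of $\Cl_d$-linear
$L^2$-spinors, and put
\[
 H_n=H_0\hot L^2(\R;\Cl_1)\hot\cdots\hot L^2(\R;\Cl_1).
\]
This is the space of $L^2$-spinors of $g_0+\delta$ on $M\times\R^n$. Let
$W_n\subset H_n$ be the first Sobolev space, and let $\gamma_j$ be left
multiplication by the generator of the $j$-th factor $\Cl_1$. For an operator
$P$ on $H_{n-1}$, let $P^{(i)}$ be $P\hot1$ with the new factor moved to
position $i$ by the Koszul sign rule. Put $\sigma_iP=P^{(i)}+\gamma_i\nabla_i$.
For a $\Cl_{d+n-1}$-operator $P$ the two summands anticommute, so
\begin{equation}\label{eq:pyth}
 \|(\sigma_iP)u\|^2=\|P^{(i)}u\|^2+\|\nabla_iu\|^2 .
\end{equation}

We identify the $L^2$-spinors of any metric $g$ on $M\times\R^n$ with $H_n$,
using the bundle isometry of \cite{BG} multiplied by the square root of the
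ratio of the volume densities. Then $D_{\sigma_ig}=\sigma_iD_g$. The leading
coefficients of $D_g$ are smooth functions of $g$. The remaining coefficient
is a smooth function of the $1$-jet of $g$, affine in the first derivatives.
If $g$ is a block metric, then $D_g$ is a $\Cl_{d+n}$-operator with domain
$W_n$, by completeness and the Lichnerowicz formula.

Say that a bounded operator on $H_n$ is \emph{of lower order} if it lies in the
Atiyah--Singer closure of the pseudodifferential operators of order one and its
principal symbol is zero. The closure refers to the local operator norms
$H^s\to H^{s-1}$. This condition enters none of our estimates, and we only need
that our constructions preserve it. By \cite[\S5]{AS68}, it holds for operators
of order zero. It is preserved by sums, translations, limits in these norms,
multiplication by bounded smooth functions, and $B\mapsto B^{(i)}$.

\begin{definition}
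A \emph{block potential} on $H_n$ is a bounded $\Cl_{d+n}$-operator $B$ of
lower order with the following property. For some $\rho$, and for block
potentials $\partial_i^\eps B$ on $H_{n-1}$, we have
$Bu=(\partial_i^\eps B)^{(i)}u$ whenever $u$ is supported in
$\{\eps x_i>\rho\}$.

A \emph{block Dirac operator} is a pair of a block metric $g$ and a block
potential $B$, written $P=D_g+B$. With the faces
$D_{\partial_i^\eps g}+\partial_i^\eps B$ and the degeneracies $\sigma_iP$,
these form a cubical set $\BD_\bullet$. The invertible ones form
$\BD^\times_\bullet$.
\end{definition}

By \eqref{eq:pyth}, degeneracies of invertible operators are invertible. So are
their faces: apply \eqref{eq:pyth} to $v\otimes\varphi$, with $\varphi$
supported in $\{\eps x_i>\rho\}$ and $\|\varphi'\|/\|\varphi\|$ small. Thus
$\BD^\times_\bullet$ is a cubical subset.

If $\varphi(x_i)$ is bounded and supported in $\{\eps x_i>\rho\}$, then
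$B\varphi=(\partial_i^\eps B)^{(i)}\varphi$ is self-adjoint. Hence
\begin{equation}\label{eq:local}
 B\text{ commutes with every bounded function of one coordinate $x_i$ that is
 constant on }[-\rho,\rho].
\end{equation}

\begin{remark}
This is the cubical set of \cite[\S4.4]{He}, transported to the fixed spaces
$H_n$; oddness and Clifford linearity are understood there. The product form on
intersections of half-spaces follows by recursion, and the existence of a
``core'' follows from \eqref{eq:local}. Other identifications of the spinor
bundles that respect Clifford multiplication differ from ours by right
multiplications, which commute with all block Dirac operators.
\end{remark}

\begin{lemma}\label{lem:fill}
Every boundary in $\BD_\bullet$ has a filler. So does every boundary of block
maps into a convex open set.
\end{lemma}

\begin{proof}
A boundary of block metrics or block maps defines a metric or a map outside a
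compact set, and a cut-off function extends it. For potentials $B_{i,\eps}$,
start with $B=0$ and replace $B$, for one pair $(i,\eps)$ after another, by
$B+\chi(\eps x_i)\,(B_{i,\eps}-\partial_i^\eps B)^{(i)}$. This corrects the
face $(i,\eps)$. By compatibility, it leaves the faces that were already
correct unchanged.
\end{proof}

\subsection{The Comparison Map}\label{sec:comp}

A \emph{pseudo Dirac operator} is a pair $A=(h,B)$, written $D_h+B$, of a metric
on $M$ and a pseudodifferential $\Cl_d$-operator of order zero on $H_0$. In the
coordinates $(h,B)$, these form a convex open subset $\PD$ of a Fr\'echet
space, and convex combinations will refer to these coordinates. The map
$\PD\to\mathcal L(W_0,H_0)$ is smooth, so the invertible operators form an open
subset $\PD^\times$. Its cubical set of block maps is $\PD^\times_\bullet$.

The \emph{suspension} of a block map $A=(h,B)\colon\R^n\to\PD$ is
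\[
 \susp A=D_{\susp h}+B(x)\hot1 .
\]
The second summand is of lower order, because $B$ is locally a
$C^\infty$-limit of finite sums $\sum\varphi_k(x)B_k$. So $\susp$ is an
injective cubical map into $\BD_\bullet$.

\begin{remark}\label{rem:susp}
The formula for the suspension in \cite{He} differs from ours by the
endomorphism $\frac14\sum_j\tr_h(\nabla_jh)\gamma_j$, which is called the error
term in \cite[\S5.1]{He}. This term is skew-adjoint, and our operator is the
symmetric part of the one written there. The two agree if the volume form of
$h(x)$ is constant. In general the term has to be included, since block Dirac
operators are required to be symmetric. With it, the diagram in
Theorem~\ref{thm:C} commutes strictly.
\end{remark}

\begin{lemma}\label{lem:invertible}
There is a speed limit on $\PD^\times$ for which every slow block map has an
invertible suspension.
\end{lemma}

\begin{proof}
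The dependence of $D_g$ on the $1$-jet of $g$ shows that
$\susp A=S+\sum_jZ_j$, where $S=A(x)+\sum_j\gamma_j\nabla_j$. Here $Z_j$ is a
bundle endomorphism $Z(h,\nabla_jh)$, linear in its second argument and acting
on the spinors of $M$ and the $j$-th Clifford factor. For a tangent vector
$v=(\dot h,\dot B)$, let $\dot A$ be the corresponding derivative of $D_h+B$,
and put
\[
 q(A,v)=2\|A^{-1}\|\bigl(\|\dot AA^{-1}\|+\|Z(h,\dot h)\|\bigr).
\]
If $A$ is slow, then $\|\sum_jZ_ju\|\leq\frac12\|Au\|$ and
\[
 \|Su\|^2=\|Au\|^2+\sum_j\|\nabla_ju\|^2
 +\sum_j\langle\gamma_j(\nabla_jA)u,u\rangle\geq\tfrac12\|Au\|^2 .
\]
Hence $\|(\susp A)u\|\geq\frac15\|Au\|$. Since $\|A(x)^{-1}\|$ is bounded, the
self-adjoint operator $\susp A$ is invertible.
\end{proof}

From now on we fix any speed limit with this property. Its slow maps form
$\PD^\slow_\bullet$.

\subsection{Analytical Properties}\label{sec:ana}

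We say that $P=D_g+B$ is \emph{of block type} if $g$ is a block metric and $B$
is a bounded $\Cl_k$-operator, for some $k\leq d+n$, that satisfies
\eqref{eq:local} for some $\rho$. If $\varphi$ is a product of smooth functions
as in \eqref{eq:local}, then $[P,\varphi]$ is Clifford multiplication by
$d\varphi$.

\begin{lemma}[Fredholm property]\label{lem:fred}
Let $P$ be of block type. Suppose that there are $c,\rho>0$ with
$\|Pu\|\geq c\|u\|$ whenever $u$ is supported in one of the half-spaces
$\{\eps x_i>\rho\}$. Then $P$ is Fredholm. In particular, a block Dirac
operator with invertible faces is Fredholm.
\end{lemma}

\begin{proof}
Write $1=\alpha_-+\alpha_0+\alpha_+$ on $\R$, with smooth non-negative
functions such that $\alpha_0$ has compact support and $\alpha_\pm$ is
supported in $\{\pm t\geq1\}$. For $\nu\in\{-,0,+\}^n$ put
$\varphi_\nu=\prod_i\alpha_{\nu_i}(x_i/L)$. If $\nu\neq0$ and $L$ is large,
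then $c\|\varphi_\nu u\|\leq\|Pu\|+O(1/L)\|u\|$. Summing over $\nu$ gives
$\|u\|\leq C(\|Pu\|+\|\varphi_0u\|)$ for a fixed large $L$. The map
$\varphi_0\colon W_n\to H_n$ is compact, so $P$ has finite-dimensional kernel
and closed range. As $P$ is self-adjoint, it is Fredholm. The last claim
follows from \eqref{eq:pyth}.
\end{proof}

\begin{lemma}[Perturbation]\label{lem:perturb}
A Fredholm block Dirac operator $P$ of index zero becomes invertible after
adding a $\Cl_{d+n}$-operator with compactly supported smooth kernel. This
does not change its faces.
\end{lemma}

\begin{proof}
Take a $\Cl_{d+n}$-operator of square $1$ on $\ker P$, and extend it by zero to
an operator $E$ of finite rank. Then $P+E$ is invertible. Approximate $E$ in
norm by an operator with compactly supported smooth kernel. Take the
self-adjoint odd part of the approximation, and average it over conjugation by
the finite group generated by the $r_i$. These operations fix $E$ and do not
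increase norms, so the result is still close to $E$.
\end{proof}

Let $\tau_a$ denote translation of operators by $a$ in the last coordinate.

\begin{lemma}[Additivity]\label{lem:glue}
Let $P_-$ and $P_+$ be Fredholm $\Cl_k$-operators of block type on $H_n$. For
large $a$, let $P_a$ be a $\Cl_k$-operator with domain $W_n$ that agrees with
$P_-$ on sections supported in $\{x_n<2a/3\}$, and with $\tau_aP_+$ on sections
supported in $\{x_n>a/3\}$. Then, for large $a$, $P_a$ is Fredholm and
$\ind P_a=\ind P_-+\ind P_+$.
\end{lemma}

\begin{proof}
Choose functions $\varphi_\pm(x_n)$ supported in these two half-spaces, with
$\varphi_-^2+\varphi_+^2=1$ and derivatives $O(1/a)$. Then
$\Phi u=(\varphi_-u,\varphi_+u)$ is an isometry $H_n\to H_n\oplus H_n$, and
$\Pi=1-\Phi\Phi^*$ is a projection. Put $T=P_-\oplus\tau_aP_+$. There is
$c>0$, independent of $a$, with $\|Tv\|\geq c\|v\|$ for $v\perp\ker T$.

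The operator $P_a\Phi^*-\Phi^*T$ consists of commutators with $\varphi_\pm$, so
it and its adjoint have norm $O(1/a)$. Hence $T$ differs by a bounded operator
of norm $O(1/a)$ from
\[
 T'=\Phi P_a\Phi^*+\Pi T\Pi .
\]
For large $a$, the segment from $T$ to $T'$ thus consists of Fredholm
operators. So $P_a$ is Fredholm and $\ind T=\ind T'$.

The projection $\Pi$ kills pairs whose first entry is supported in
$\{x_n<a/3\}$ and whose second entry is supported in $\{x_n>2a/3\}$. Since the
kernels of $P_\pm$ are finite-dimensional, the norm of $\Pi|_{\ker T}$ tends to
zero. Vectors $v$ in the image of $\Pi$ are therefore almost orthogonal to
$\ker T$, and satisfy $\|T'v\|\geq(c-o(1))\|v\|$. So $\ker T'=\Phi(\ker P_a)$.
\end{proof}

\begin{lemma}[Cobordism invariance]\label{lem:cob}
Let $Q\in\BD_{n+1}$, and suppose that $\partial_i^\eps Q$ is invertible for
$i\leq n$. Then the operators $P^\pm=\partial_{n+1}^\pm Q$ are Fredholm and
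have the same index.
\end{lemma}

\begin{proof}
The faces of $P^\pm$ are invertible, so $P^\pm$ is Fredholm. The involution
$J=\iota r_{d+n+1}$ is a $\Cl_{d+n}$-operator that anticommutes with $Q$. Choose
$c>0$ such that the faces $\partial_i^\eps Q$ with $i\leq n$ are bounded below
by $2c$, and consider the $\Cl_{d+n}$-operators
\[
 Q_a=Q-c\,f(x_{n+1}-a)\,J,\qquad a\in\R .
\]
They are bounded below by $c$ on distant half-spaces. For $i\leq n$ this
follows from \eqref{eq:pyth}. For $i=n+1$ it holds because
$(Q\pm cJ)^2=Q^2+c^2$. So all $Q_a$ are Fredholm, and $\ind Q_a$ does not
depend on $a$.

In particular, $T^\pm=\sigma_{n+1}P^\pm-cf(x_{n+1})J$ is Fredholm. It is the
sum of the anticommuting operators $P^\pm\hot1$ and $1\hot O$, where $O$ acts on
$L^2(\R;\Cl_1)$, with generator $e$, by
\[
 O(u+ve)=(-v'+cfv)+(u'+cfu)\,e .
\]
The kernel of $O$ is spanned by the even section $\exp(-c\int_0^tf)$. Hence
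$\ker T^\pm\cong\ker P^\pm$.

For $a\gg0$, Lemma~\ref{lem:glue} applies to the invertible operator $Q+cJ$ and
to $T^+$, and gives $\ind Q_a=\ind P^+$. For $a\ll0$ it applies, after a
translation, to $T^-$ and $Q-cJ$, and gives $\ind Q_a=\ind P^-$.
\end{proof}

\subsection{Comparison to Real $K$-Theory}\label{sec:K}

Let $A\colon\R^n\to\PD$ be a block map with invertible faces. For large $R$ the
faces of $A(\cdot/R)$ are slow, so Lemma~\ref{lem:fred} allows us to define
\[
 \kappa(A)=\ind\susp A(\cdot/R)\in\K_{d+n}.
\]
Varying $R$ gives a path that is continuous in $\mathcal L(W_n,H_n)$. So
$\kappa(A)$ does not depend on $R$, and we may take $R=1$ if the faces of $A$
are slow. Likewise, $\kappa$ is constant along a segment of block maps with
invertible faces, because one $R$ serves for the whole segment. By uniform
approximation, $\kappa$ is thus defined on homotopy classes of continuous maps
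$(I^n,\partial I^n)\to(\PD,\PD^\times)$. Since $\PD$ is convex, these are the
free homotopy classes of maps $\partial I^n\to\PD^\times$.

\begin{proposition}\label{prop:index}
For all $n\geq1$ and $A_0\in\PD^\times$, the map
\[
 \kappa\colon\pi_{n-1}(\PD^\times,A_0)=\pi_n(\PD,\PD^\times,A_0)
 \longrightarrow\K_{d+n}
\]
is a bijection that sends the trivial class to zero.
\end{proposition}

The proof compares both sides with Fredholm operators. The space $H_0$ contains
every irreducible graded $\Cl_d$-module infinitely often. Let $\mathcal F$ be
the space of bounded Fredholm $\Cl_d$-operators $F$ on $H_0$. If
$d\equiv3\pmod4$, we require in addition that $r_1\cdots r_dF$ is neither
essentially positive nor essentially negative. Let
$\mathcal G\subset\mathcal F$ be the invertible elements. For a graded
$\Cl_{d+n}$-module $V$, the operators $J_j=\iota r_{d+j}$, $1\leq j\leq n$, are
anticommuting $\Cl_d$-operators of square $1$.

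\begin{theorem}[Atiyah--Singer \cite{AS69}]\label{thm:AS}
The space $\mathcal G$ is contractible. For $n\geq1$ there is a bijection
$\beta\colon\K_{d+n}\to\pi_n(\mathcal F,\mathcal G)$ with the following
description. Embed $V$ in $H_0$ as a graded $\Cl_d$-module, and take an
invertible $\Cl_d$-operator $F'$ on $V^\perp$ with $0\oplus F'\in\mathcal F$.
Then $\beta[V]$ is represented by $x\mapsto\sum_jf(x_j)J_j\oplus F'$.
\end{theorem}

Here $\beta$ is the inverse of the index bijection for $\Cl_{d+n}$-operators,
followed by $n$ Bott maps. See \cite[III.10]{LM} and \cite[\S2]{Eb} for the
graded formulation.

The transform $b$ maps $(\PD,\PD^\times)$ continuously to
$(\mathcal F,\mathcal G)$. The extra condition holds because the principal
symbol of $r_1\cdots r_dA$ is odd in $\xi$, so that this operator is unbounded
above and below.

\begin{lemma}\label{lem:lift}
The map $b_*\colon\pi_n(\PD,\PD^\times,A_0)\to\pi_n(\mathcal F,\mathcal G)$ is
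injective for $n\geq1$.
\end{lemma}

\begin{proof}
Let $A\colon(I^n,\partial I^n)\to(\PD,\PD^\times)$ be such that $b(A)$ is
trivial. We show that $A|_{\partial I^n}$ extends to a map into $\PD^\times$.
This suffices: for $n\geq2$ the map $b_*$ is a homomorphism, and for $n=1$ we
apply the claim to one path concatenated with the reverse of the other.

Choose a homotopy $F_s$ relative to $\partial I^n$ from a map $F_0$ into
$\mathcal G$ to $F_1=b(A)$. By compactness, some interval $(-\eta,\eta)$ with
$0<\eta\leq1$ misses the essential spectrum of every $F_s(x)$, and misses the
spectrum if $s=0$ or $x\in\partial I^n$. Put $G_s=f(F_s/\eta)$. Then $G_s^2-1$
is compact, $G_0^2=1$, and $G_s=\sign A$ on $\partial I^n$. Choose
$0=s_0<\dots<s_N=1$ with $\|G_{s_{k+1}}-G_{s_k}\|<1$ everywhere, and put
\[
 E_0=G_0,\qquad E_{k+1}=\sign(E_k+G_{s_{k+1}}-G_{s_k}).
\]
By induction, $E_k$ is a continuous family of $\Cl_d$-operators of square $1$,
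and $E_k-G_{s_k}$ is compact and vanishes on $\partial I^n$. Since the
essential spectrum of $b(A)$ lies in $\{\pm1\}$, the operator $E_N-b(A)$ is
compact as well.

Put $T=(1+A^2)^{-1/4}=(1-b(A)^2)^{1/4}$. For fixed $x$, every compact
$\Cl_d$-operator is the limit of its compressions to finite sums of eigenspaces
of $A(x)^2$. These compressions have the form $TBT$ with $B$ a smoothing
$\Cl_d$-operator. A partition of unity therefore gives a continuous family $B$
of such operators with
\[
 \|b(A)+TBT-E_N\|<\eta .
\]
It follows that $b(A)+TBT$ is invertible. On $\partial I^n$, so is $b(A)+tTBT$
for all $t\in[0,1]$, since its distance from $(1-t)b(A)+t\sign A$ is less than
$\eta$.

If $(A+tB)u=0$, then $u=Tv$ for some $v$, and $(b(A)+tTBT)v=0$. So $A+B$ is
invertible on $I^n$, and $A+tB$ is a homotopy in $\PD^\times$ between the
boundary values of $A$ and $A+B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
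For every graded $\Cl_{d+n}$-module $V$ we construct a class $[A_V]$ with
\begin{equation}\label{eq:model}
 b_*[A_V]=\beta[V]\qquad\text{and}\qquad\kappa[A_V]=[V].
\end{equation}
As $b_*$ is injective and $\beta$ is surjective, every class is then of this
form. So $b_*$ is bijective and $\kappa=\beta^{-1}b_*$. The constant map has an
invertible suspension, so its class goes to zero.

\emph{The model.} The involution $\sign A_0$ extends the $\Cl_d$-action on
$H_0$ to a $\Cl_{d+1}$-action, which preserves the finite-dimensional
eigenspaces of $A_0^2$. Every irreducible graded $\Cl_{d+1}$-module occurs
infinitely often. Indeed, there is only one unless $d\equiv3\pmod4$, and in
that case the two are distinguished by the sign of $r_1\cdots r_d\sign A_0$.
We can therefore embed $V$ as an $A_0$-invariant space of smooth spinors on
which $\sign A_0=-J_1$. Put
\[
 A_V(x)=\sum_jf(x_j)J_j\oplus A_0|_{V^\perp}.
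\]
This differs from $A_0$ by a smoothing operator, and it is invertible on
$\partial I^n$. Its value at $(-\infty,0,\dots,0)$ is joined to $A_0$ by a
segment of invertible operators, so it defines a class based at $A_0$. The
transform $b$ multiplies the first summand by a positive function, which proves
the first equation in \eqref{eq:model}.

\emph{Its index.} The metric of $A_V$ is constant, so $\susp A_V(\cdot/R)$
splits into two summands. The one belonging to $V^\perp$ is invertible by
\eqref{eq:pyth}. The other acts on $L^2(\R^n;V\hot\Cl_n)$ as the sum of the
anticommuting operators
\[
 \gamma_j\nabla_j+f(x_j/R)J_j=\gamma_j\bigl(\nabla_j+f(x_j/R)\,\omega_j\bigr),
 \qquad\omega_j=J_j\gamma_j .
\]
The $\omega_j$ are commuting, even, self-adjoint, $\Cl_{d+n}$-linear
involutions. So the kernel consists of the sections
$\exp\bigl(-\sum_j\int_0^{x_j}f(t/R)\,dt\bigr)\,w$, with $w$ in the image of
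$\Pi=\prod_j\frac12(1+\omega_j)$.

The map $v\mapsto\Pi(v\otimes1)$ is even and $\Cl_d$-linear. It is injective,
because the component of $\Pi(v\otimes1)$ in $V\otimes1$ is $2^{-n}v$. From
$\Pi\gamma_j=\Pi\omega_j\gamma_j=-\Pi J_j$ we obtain
\[
 r_{d+j}\,\Pi(v\otimes1)=\Pi\gamma_j(\iota v\otimes1)
 =-\Pi(J_j\iota v\otimes1)=\Pi(r_{d+j}v\otimes1).
\]
So the map is $\Cl_{d+n}$-linear. It is onto the image of $\Pi$, because
$V\otimes1$ generates $V\hot\Cl_n$. Thus the kernel is isomorphic to $V$.
\end{proof}

\subsection{The Deformation Retraction}\label{sec:ret}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:invertible} provides the speed limit, and
Lemma~\ref{lem:slow}(a) shows that the first map is a weak equivalence. It
remains to verify the hypothesis of Lemma~\ref{lem:retract} for the image of
$\PD^\slow_\bullet$ in $\BD^\times_\bullet$.

Consider a horn of invertible block Dirac operators that is open at $(n+1,+)$,
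and whose rim is the suspension of a boundary in $\PD^\slow_\bullet$. By
Lemma~\ref{lem:fill}, this boundary is filled by a block map
$A\colon\R^n\to\PD$, and the horn has a filler $Q\in\BD_{n+1}$ with
$\partial_{n+1}^+Q=\susp A$. We improve $A$ and $Q$ in three steps.

\emph{Step 1: making $A$ invertible.} All other faces of $Q$ are invertible, so
Lemma~\ref{lem:cob} gives $\kappa(A)=\ind\susp A=0$. If $n\geq1$, then
$A|_{\partial I^n}$ extends to a map into $\PD^\times$ by
Proposition~\ref{prop:index}. By Lemma~\ref{lem:slow}(b), we can take this
extension to be a slow block map. If $n=0$, we use Lemma~\ref{lem:perturb}
instead. So we may assume that $A\in\PD^\slow_n$, and we choose $Q$ again for
this $A$. Now all faces of $Q$ are invertible, so $Q$ is Fredholm.

\emph{Step 2: removing the index of $Q$.} For $A'\in\PD^\slow_n$ with the same
faces as $A$, put
\[
 C(x,t)=A(x)+\chi(t)\bigl(A'(x)-A(x)\bigr).
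\]
The faces of $C$ are $A$, $A'$ and degeneracies of the faces of $A$. They are
all slow, so $\ind\susp C=\kappa(C)$. The map
$C|_{\partial I^{n+1}}$ is prescribed on a disc, and on the complementary disc
it is $A'$. By Lemma~\ref{lem:slow}(b), $A'$ can be chosen in any homotopy
class relative to $\partial I^n$. Hence $C|_{\partial I^{n+1}}$ can be made
freely homotopic to any given sphere based at a value of $A$. By
Proposition~\ref{prop:index}, we can choose $A'$ with $\kappa(C)=-\ind Q$.

For large $a$, add the two components of $\chi(x_{n+1}-a)\,(A'-A)$ to the
metric and the potential of $Q$. The result is a block Dirac operator $Q'$ that
agrees with $Q$ on $\{x_{n+1}<2a/3\}$ and with $\tau_a\susp C$ on
$\{x_{n+1}>a/3\}$. Since $A'-A$ has compact support in $\R^n$, the operator
$Q'$ still fills the horn, and its last face is $\susp A'$. By
Lemma~\ref{lem:glue}, $\ind Q'=0$ for large $a$.

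\emph{Step 3: making $Q'$ invertible.} Lemma~\ref{lem:perturb} gives an
invertible block Dirac operator with the same faces as $Q'$. This is the
required filler.
\end{proof}

\section{The Factorisation of the Index Difference}\label{sec:fac}

It remains to choose a speed limit for metrics that is compatible with the one
for operators.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A psc block metric has uniformly positive scalar curvature, so its Dirac
operator is invertible by the Lichnerowicz formula. This defines the right-hand
vertical map. On $\Riem^+(M)$ we impose two speed limits. The first is the
pull-back of the speed limit on $\PD^\times$ along the linear map
$h\mapsto(h,0)$. The second has $K=M$ and is given by
\[
 q(m,h,v,w)=\frac{|v|_h^2+(\tr_hv)^2+|\tr_hw|}{\scal h}(m).
\]
Let $\Met^\slow_\bullet$ consist of the block maps that are slow for both. It
is weakly equivalent to $\Met^+_\bullet$ by Lemma~\ref{lem:slow}(a). The first
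limit ensures that $D$ maps it to $\PD^\slow_\bullet$. By \eqref{eq:scal}, the
second ensures that $\susp$ maps it to $\Conc_\bullet$. The diagram commutes,
since $\susp(D_h)=D_{\susp h}$ by definition.

Let $r\colon|\BD^\times_\bullet|\to|\PD^\slow_\bullet|$ be the retraction from
Theorem~\ref{thm:B}. Then
\[
 |D|=r\circ|D|\circ|\susp|\colon\quad
 |\Met^\slow_\bullet|\longrightarrow|\Conc_\bullet|\longrightarrow
 |\BD^\times_\bullet|\longrightarrow|\PD^\slow_\bullet| .
\]
The left-hand side is the index difference. Indeed, for $U$ open in a
Fr\'echet space, the evaluation map $|U_\bullet|\to U$ is a weak equivalence by
smooth approximation, so the left-hand side models
$D\colon\Riem^+(M)\to\PD^\times$. Hitchin's map is obtained from this by joining
each operator to a base point and applying $b$. That last step is a weak
equivalence $\PD^\times\to\Omega\mathcal F$, because we showed in
Section~\ref{sec:K} that $b_*$ is bijective for all base points.
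\end{proof}

\end{document}
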